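\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Nilpotent actions on one-manifolds: \\ Structure by counting, smoothness by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finitely-generated virtually nilpotent group of orientation-preserving homeomorphisms of a connected one-manifold. Parkhe proved that, unless $G$ is a minimal abelian group on the circle, it permutes a family of disjoint intervals with dense union, on each of which the stabilizer acts either trivially or as a minimal abelian group. We give a short proof, based on counting points in an orbit. It needs no theorem on invariant measures, and the only property of $G$ it uses is a polynomial bound on the growth of orbits.

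We also give a short proof of Parkhe's application, that $G$ is conjugate to a group of $C^{1+\alpha}$ diffeomorphisms for $\alpha<1/d$, where $d$ is the growth degree. One conjugacy works for all such $\alpha$.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a connected one-manifold, that is, one of $\R$, $[0,1)$, $[0,1]$ and $S^1$, and all homeomorphisms preserve orientation. An action is \emph{minimal} if all of its orbits are dense. General references are \cite{Ghys} and \cite{NavasBook}.

Two kinds of dynamics are already visible for abelian groups. An irrational rotation acts minimally on the circle, and the translations by $1$ and $\sqrt2$ generate a group acting minimally on the line. A single translation, or a Denjoy counterexample, instead permutes a family of disjoint intervals with dense union. The two kinds can be combined, by blowing up an orbit into intervals and letting further generators act inside them. Parkhe \cite[Theorem 1.1]{Parkhe} showed that nilpotent groups have no third kind of behavior. Our purpose is to give a simpler proof of his theorem.

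\begin{theorem}[Structure Theorem]
\label{Structure}
For every finitely-generated virtually nilpotent group $G\subset\Homeo_+(M)$, there is a countable family of pairwise disjoint, $G$-invariant open sets $I_i$ and $M_i$, whose union is dense in $M$, with these properties:
\begin{itemize}
\item The components $I_{i,j}$ of $I_i$ are open intervals, and $G$ permutes them transitively. An element of $G$ that preserves $I_{i,j}$ fixes it pointwise.

\item $G$ acts minimally on $M_i$. Either $M_i=M=S^1$ and $G$ is abelian, or the components $M_{i,j}$ of $M_i$ are open intervals and the stabilizer of each $M_{i,j}$ restricts to an abelian group on it.
\end{itemize}
\end{theorem}

Fix a finite symmetric generating set $S$ of $G$, and write $|g|$ for word length. By the theorem of Bass \cite{Bass} and Guivarc'h \cite{Guivarch}, there is an integer $d\geq0$, the \emph{growth degree}, such that $\#\{g\colon |g|\leq n\}$ lies between two positive multiples of $n^d$ for $n\geq1$. In particular,
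\begin{equation}
\label{Growth}
\text{for each } x\in M,\qquad \#\{g(x)\colon |g|\leq n\}=O(n^d).
\end{equation}
This bound is the only result from the literature on which our proofs depend.

The only earlier proof of Theorem \ref{Structure} that we know is Parkhe's. It obtains fixed points of $[G,G]$ from an invariant measure, supplied by amenability on the circle and by Plante's theorem \cite{Plante} on the line. It then passes to stabilizers of smaller and smaller intervals, by induction on the growth degree. For this one must know that subgroups are finitely generated, and that the degree drops in a subgroup of infinite index. The cases $d=0$ and $d=1$ are treated separately, and so is the abelian case, which goes through a quotient circle. A related descent in the recent work of Escayola and Kleptsyn \cite[Section 2.3]{EK} also rests on Plante's theorem.

We keep Parkhe's idea of passing to smaller intervals, but need none of these tools or cases. Call an interval a \emph{block} if it is equal to or disjoint from each of its images. The key observation, Lemma \ref{Step}, is purely topological: if a block contains no interval of either desired type, then its stabilizer moves some smaller block. After $d+1$ repetitions we have an orbit that grows at least like $n^{d+1}$, contrary to \eqref{Growth}. A second count shows that the minimal actions are free, and so abelian by H\"older's classical theorem, whose short proof we include.

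Both counts have precedents. The link between depth of nesting and degree of growth is familiar from the theory of levels for $C^2$ foliations \cite{CC}, and similar nested intervals serve as obstructions to smoothness in \cite{NavasGrowth} and \cite{KKR}. The second count is the standard ping-pong argument for crossed elements; see \cite[Section 2.2]{NavasBook}.

\subsection{Application: Smoothing the action}

Farb and Franks \cite{FF} constructed a faithful $C^1$ action on $M$ of each finitely-generated torsion-free nilpotent group. Parkhe used the Structure Theorem to smooth an arbitrary given action, and we simplify this deduction as well.

\begin{theorem}
\label{Smooth}
If $G\subset\Homeo_+(M)$ is finitely generated and virtually nilpotent, of growth degree $d$, then a single homeomorphism of $M$ conjugates $G$ into $\Diff_+^{1+\alpha}(M)$ for all $0<\alpha<1/d$.
\end{theorem}

Parkhe's construction, which depends on $\alpha$, prescribes a length for each interval and maps between the intervals. On the $M_{i,j}$ it requires a bound on the distortion of subgroups of $G$, followed by a long estimate of a second derivative. We instead put a Cauchy density at every point of a countable invariant set, and use the sum as a new length element. A generator carries centers to centers and changes only the widths. Subgroup distortion therefore never enters, and the two types of interval are treated together.

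Summing a measure along the group is the device by which Deroin, Kleptsyn, and Navas \cite{DKN} obtain bi-Lipschitz conjugates. The Cauchy density is, up to a constant, the derivative of Yoccoz's arctangent chart, used in \cite{FF} and \cite{Parkhe}. Our weights depend on distance in an orbit, as in \cite{Parkhe} and in the work of Kim, Matte Bon, de la Salle, and Triestino \cite{KMST}. The latter authors point out that Parkhe's summation relies on an unproved estimate for spheres in $G$, and they credit Escayola and Kleptsyn with a repair using balls \cite[Remark 4.3]{KMST}. We too use only balls.

We also recover the following corollary from \cite{Parkhe}; compare \cite{NavasConj}.

\begin{corollary}
\label{Close}
The conjugacy in Theorem \ref{Smooth} can be chosen to bring the elements of $S$ arbitrarily $C^1$ close to rotations if $M=S^1$, and to the identity otherwise.
\end{corollary}

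\subsection{Remarks and Questions}

Since we use only \eqref{Growth}, all three results hold for every finitely-generated subgroup of $\Homeo_+(M)$ that satisfies \eqref{Growth} with some integer $d\geq1$. The group itself may grow exponentially. For example, $x\mapsto x+1$ and a nontrivial homeomorphism supported in $[0,1]$ generate a copy of $\Z\wr\Z$ satisfying \eqref{Growth} with $d=2$.

The exponent $1/d$ cannot be raised in general, as Denjoy actions of $\Z^d$ on the circle show \cite{DKN}. One can often do better if one is free to choose the action. For finitely-generated torsion-free nilpotent groups, the critical regularity of faithful actions on compact one-manifolds is determined in \cite{EK}.

As Parkhe observes, the Grigorchuk--Mach\`i action \cite{GM} shows that the Structure Theorem fails for groups of subexponential growth. Their actions on compact one-manifolds are nevertheless semi-conjugate to $C^1$ actions \cite{KMST}. Our smoothing argument needs the Structure Theorem, so it does not address the following question, raised in \cite{KMST}.

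\begin{question}
Is every action of a finitely-generated group of subexponential growth on a compact connected one-manifold conjugate to a $C^1$ action?
\end{question}

\section{Proof of Theorem \ref{Structure} and Theorem \ref{Smooth}}

For Theorem \ref{Structure} we may delete the boundary of $M$, so assume that $M$ is $\R$ or $S^1$. An \emph{interval} will mean an open subset of $M$ homeomorphic to $\R$. We write $G_X=\{g\in G\colon g(X)=X\}$.

A \emph{block} is an interval $B$ such that $g(B)\cap B=\emptyset$ for all $g\in G\setminus G_B$. It is \emph{trivial} if $G_B$ fixes it pointwise, and \emph{minimal} if $G_B$ acts minimally on it. If $B$ is a block and $F\subset B$ is relatively closed and $G_B$-invariant, then every component of $B\setminus F$ is a block. Indeed, $G_B$ permutes these components, and the other elements of $G$ move $B$ off itself. Likewise, if $F\subset M$ is nonempty, closed and $G$-invariant, then every component of $M\setminus F$ is a block.

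\begin{lemma}
\label{Step}
If a block $B$ contains no trivial or minimal block, then $g(B')\neq B'$ for some block $B'\subset B$ and some $g\in G_B$.
\end{lemma}

\begin{proof}
Suppose that $G_B$ preserves every block in $B$. Since $B$ is not trivial, $B\setminus\Fix(G_B)$ has a component $J$, which is a block. Since $J$ is not minimal, it has a nonempty, proper, relatively closed, $G_J$-invariant subset $F$. Any component of $J\setminus F$ is a block with an endpoint in $J$. The group $G_B$ preserves this block, so it fixes that endpoint. But $J$ is disjoint from $\Fix(G_B)$.
\end{proof}

\begin{proposition}
\label{Descent}
Every block contains a trivial or minimal block.
\end{proposition}

\begin{proof}
If a block $B_0$ contains none, then neither does any block inside it. Lemma \ref{Step} then gives blocks $B_0\supset B_1\supset\cdots\supset B_{d+1}$ and elements $g_k\in G_{B_{k-1}}$ with $g_k(B_k)\cap B_k=\emptyset$. Since $g_k$ is increasing on $B_{k-1}$, the intervals $g_k^n(B_k)$, $n\in\Z$, are pairwise disjoint.

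Fix $x\in B_{d+1}$. The point
$$g_1^{n_1}g_2^{n_2}\cdots g_{d+1}^{n_{d+1}}(x)$$
lies in $g_1^{n_1}(B_1)$, so it determines $n_1$. Applying $g_1^{-n_1}$, we recover $n_2$ in the same way, and so on. Exponents in $\{1,\ldots,n\}$ thus give $n^{d+1}$ distinct images of $x$ under words of length $O(n)$, contradicting \eqref{Growth}.
\end{proof}

The next two results describe the action on a minimal piece.

\begin{lemma}
\label{Free}
Let $X$ be a minimal block, or let $X=M=S^1$ with $G$ acting minimally. If $g\in G_X$ fixes a point of $X$, then it fixes all of $X$.
\end{lemma}

\begin{proof}
Otherwise some component of $X\setminus\Fix(g)$ has an endpoint $a\in X$. Let $K$ be a compact arc that starts at $a$ and otherwise lies in this component. After replacing $g$ by $g^{-1}$ if necessary, the arcs $g^n(K)$ decrease to $\{a\}$. By minimality, some $h\in G_X$ sends $a$ into the interior of $K$. For large $n$, the maps $g^n$ and $hg^n$ then send $K$ to disjoint subsets of $K$. Hence the $2^m$ positive words of length $m$ in these two maps send $a$ to distinct points, contradicting \eqref{Growth}.
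\end{proof}

\begin{theorem}[H\"older]
\label{Holder}
A subgroup of $\Homeo_+(\R)$ or $\Homeo_+(S^1)$ that acts freely and minimally is conjugate to a group of translations or rotations, respectively. In particular, it is abelian.
\end{theorem}

\begin{proof}
We recall the standard argument (see \cite{Ghys}, \cite{NavasBook}). Let $H$ be such a group on $\R$, conjugated so as to contain $x\mapsto x+1$. The graphs of distinct elements do not meet, so pointwise comparison is a total order on $H$, invariant under multiplication on both sides. Comparing $g$ with the integer translations gives $|gh(0)-g(0)-h(0)|\leq1$, so $\tau(h)=\lim h^n(0)/n$ exists. Since $(gh)^n$ lies between $g^nh^n$ and $h^ng^n$, the map $\tau$ is a homomorphism. It is strictly increasing, because $h>id$ implies $h^n(0)\geq1$ for some $n\geq1$, and then $\tau(h)\geq1/n$.

By minimality $H$ is not cyclic, so $\tau(H)$ is dense. Thus $h(0)\mapsto\tau(h)$ is an increasing bijection between dense subsets of $\R$. It extends to a homeomorphism $\phi$ with $\phi\circ h=\phi+\tau(h)$. For the circle, apply this to the group of all lifts; then $\phi(x+1)=\phi(x)+1$, so $\phi$ descends to $S^1$.
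\end{proof}

\begin{proof}[Proof of Theorem \ref{Structure}]
If $M=S^1$ and $G$ acts minimally, take $M_1=S^1$ and apply Lemma \ref{Free} and Theorem \ref{Holder}. Otherwise there is a block, namely $\R$ itself or a component of the complement of a proper orbit closure in $S^1$.

By Zorn's lemma there is a maximal $G$-invariant family $\mathcal B$ of pairwise disjoint blocks, each trivial or minimal. It is countable, and it is nonempty by Proposition \ref{Descent}. Its union $U$ is dense. If it were not, a component of $M\setminus\overline U$ would be a block, and would contain a trivial or minimal block whose images we could add to $\mathcal B$.

For each $G$-orbit in $\mathcal B$, take the union of its blocks, and call it $I_i$ if they are trivial and $M_i$ if they are minimal. The assertions about $I_i$ hold by definition. The orbit of a point of $M_i$ meets each block $B\subset M_i$ in a $G_B$-orbit, so it is dense in $M_i$. Finally, $G_B$ restricts to an abelian group on such a $B$ by Lemma \ref{Free} and Theorem \ref{Holder}.
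\end{proof}

We turn to Theorem \ref{Smooth}. A minimal action on $S^1$ is conjugate to an action by rotations, as we have just seen. If $d=0$, then $G$ is finite, so it is trivial or, by averaging Lebesgue measure, conjugate to a group of rotations. We may therefore assume that $d\geq1$ and that we have the family $\mathcal B$, with union $U$. Adding endpoints, we take $M$ to be $[0,1]$ or $S^1$ for now.

Choose one block $B_i$ ($i=1,2,\ldots$) from each orbit in $\mathcal B$, and an increasing homeomorphism $t\colon B_i\to\R$ that turns the action of $G_{B_i}$ into an action by translations. Any choice works for a trivial block, and Theorem \ref{Holder} provides one for a minimal block. Carry $t$ to each other block of the orbit by one element of $G$. This defines $t$ on $U$, and
\begin{equation}
\label{Translation}
t\circ g-t \text{ is constant on each block of $\mathcal B$, for every } g\in G.
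\end{equation}
In particular, $G$ preserves the measure $dt$ on $U$. Choose points $x_i\in B_i$, and let $P$ be the union of their orbits. This countable invariant set meets every block of $\mathcal B$.

Below, $0<\alpha<1/d$, and $\lesssim$ denotes an inequality up to a constant factor depending only on $d$ and $\alpha$.

\begin{lemma}
\label{Weights}
Given $\varepsilon>0$, there are numbers $r_p\geq1$ for $p\in P$, independent of $\alpha$, such that $\sum_p1/r_p\leq\varepsilon$ and
$$|r_{s(p)}-r_p|\lesssim r_p^{1-\alpha}\qquad\text{for all } p\in P,\ s\in S.$$
\end{lemma}

\begin{proof}
Let $R(n)=n^d\log^2n$. For $p$ in the orbit of $x_i$, put $|p|=\min\{|g|\colon g(x_i)=p\}$ and $r_p=R(k_i+|p|)$, where $k_i\geq3$. By \eqref{Growth}, the points of this orbit with $2^m\leq|p|<2^{m+1}$ contribute $O(m^{-2})$ to $\sum1/r_p$. So the sum over the orbit converges, and by dominated convergence it is at most $2^{-i}\varepsilon$ if $k_i$ is large enough. The last assertion holds because $|s(p)|$ and $|p|$ differ by at most $1$, and $|R(n\pm1)-R(n)|\lesssim R(n)/n\lesssim R(n)^{1-\alpha}$ for $n\geq3$.
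\end{proof}

\begin{proof}[Proof of Theorem \ref{Smooth}]
For $p\in P$, define
$$u_p=\frac{1}{(t-t(p))^2+r_p^2}$$
on the block of $\mathcal B$ containing $p$, and $u_p=0$ elsewhere. Let $\rho=\sum_pu_p$, and let $\mu$ be the measure that equals $\rho\,dt$ on $U$ and vanishes on $M\setminus U$. Since $\int u_p\,dt=\pi/r_p$, this measure is finite. It has no atoms and has full support, so $\mu$-length is a new coordinate $x$ on $M$. Rescaled to total length $1$, it gives our conjugacy, which does not depend on $\alpha$.

Fix $s\in S$ and put $v_p=u_{s(p)}\circ s$, so that $\rho\circ s=\sum_pv_p$. By \eqref{Translation}, $v_p$ is given by the same formula as $u_p$, with $r_{s(p)}$ in place of $r_p$. Since $s$ preserves $dt$, every arc $A$ satisfies
$$\mu(s(A))=\int_A(1+D)\,d\mu,\qquad\text{where}\quad D=\frac1\rho\sum_p(v_p-u_p)\ \text{ on } U,$$
and $D=0$ off $U$. We will show that $D$ is $\alpha$-H\"older in $x$.

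Let primes denote $d/dt$, and work first on the block containing $p$. Directly from the formulas,
$$r_p\leq u_p^{-1/2},\qquad |u_p'|\leq2u_p^{3/2},\qquad |v_p'|\leq2v_p^{3/2},\qquad v_p-u_p=(r_p^2-r_{s(p)}^2)\,u_pv_p.$$
Lemma \ref{Weights}, applied to $s$ and $s^{-1}$, gives $r_p\lesssim r_{s(p)}\lesssim r_p$. Hence $v_p\lesssim u_p$, and $|r_p^2-r_{s(p)}^2|\lesssim r_p^{2-\alpha}\leq u_p^{\alpha/2-1}$. It follows that
$$|v_p-u_p|\lesssim u_p^{1+\alpha/2},\qquad |v_p'-u_p'|\lesssim u_p^{(3+\alpha)/2}.$$

Because $u_p\leq r_p^{-2}$, the series $\sum u_p$ and $\sum v_p$ converge uniformly, as do their termwise derivatives. So on each block $\rho$ and $D$ are $C^1$ functions of $t$, and $\rho\to0$ at both ends. Now sum the estimates above, using $\sum u_p^q\leq\rho^q$ for $q\geq1$. We get $|\rho'|\leq2\rho^{3/2}$ and, by the quotient rule,
\begin{equation}
\label{Estimate}
|D|\lesssim\rho^{\alpha/2},\qquad |D'|\lesssim\rho^{(1+\alpha)/2}.
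\end{equation}

Let $E=\sgn(D)|D|^{1/\alpha}$, which is $C^1$ on each block since $1/\alpha>1$. As $dx=\rho\,dt$,
$$\left|\frac{dE}{dx}\right|=\frac{|D|^{1/\alpha-1}\,|D'|}{\alpha\rho}\lesssim\frac{\rho^{(1-\alpha)/2}\,\rho^{(1+\alpha)/2}}{\rho}=1.$$
Moreover, $E$ tends to $0$ at the ends of each block and vanishes off $U$. Therefore $E$ is Lipschitz on all of $M$: if an arc does not lie in one block, cut it at its first and last points outside $U$. So $D=\sgn(E)|E|^\alpha$ is $\alpha$-H\"older. In the coordinate $x$, then, $s$ is $C^{1+\alpha}$, with derivative $1+D$. The same holds for $s^{-1}$, so $G$ acts by $C^{1+\alpha}$ diffeomorphisms.

This settles $[0,1]$ and $S^1$, and $[0,1)$ follows by restriction. For $\R$, identify $(0,1)$ with the line by $y=\log\frac{x}{1-x}$. The derivative of $s$ becomes
\begin{equation}
\label{Line}
(1+D(x))\cdot\frac{x}{s(x)}\cdot\frac{1-x}{1-s(x)}.
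\end{equation}
The function $s(x)/x=\int_0^1(1+D(\theta x))\,d\theta$ is positive and $\alpha$-H\"older on $[0,1]$, and so is $(1-s(x))/(1-x)$. Since $x$ is a Lipschitz function of $y$, the derivative \eqref{Line} is $\alpha$-H\"older uniformly on $\R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Close}]
We have $\rho\leq\sum_p r_p^{-2}\leq\varepsilon$, so $|D|\lesssim\varepsilon^{\alpha/2}$ by \eqref{Estimate}. For small $\varepsilon$, the derivative of each generator is thus uniformly close to $1$, which suffices unless $M=\R$. In that case each factor in \eqref{Line} is uniformly close to $1$, and the displacement $\log\frac{s(x)}{x}-\log\frac{1-s(x)}{1-x}$ is uniformly small.
\end{proof}

\end{document}
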